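# Invariant Modules without Regularity and the Dynamical Systems They Carry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamran, Milson and Olver described the nonlinear differential operators that preserve a finite-dimensional space of analytic functions, under the hypothesis that the space is regular. We remove this hypothesis and keep track of the order of the operator. For an arbitrary space, in any number of variables, a dynamical system is the reduction of an evolution equation if and only if it satisfies a linear constant coefficient system determined by one of the Wronskian matrices. In one variable, and whenever the Wronskian has constant rank, this yields a finite normal form for the operators of each order. In several variables the constraint can be as complicated as Laplace's equation, and no such normal form exists in general.

## 1. Introduction.

An evolution equation $u_t=Q[u]$ reduces to a system of ordinary differential equations whenever $Q$ maps a finite-dimensional space of functions into itself. This way of finding explicit solutions was developed by Galaktionov, [9], and King, [16]. Svirshchevskii, [20], used generalized symmetries to find the operators preserving the solution space of a linear ordinary differential equation. The book [10] surveys the subject. The linear version of the problem arises in quasi-exactly solvable quantum mechanics, and was treated for spaces of monomials by Post and Turbiner, [18].

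The general structure theorem is due to Kamran, Milson and Olver, [15]. It concerns a space $\mathcal M$ of real analytic functions that is *regular*, meaning that its nonzero members vanish to bounded order. The coordinates on $\mathcal M$ can then be computed by linear differential operators, and a formula for all operators preserving $\mathcal M$ follows. These authors exhibit a non-regular space, to which their method does not apply. They also pose the problem of describing the operators of low order, which their formula does not single out even for regular spaces. Gómez-Ullate, Kamran and Milson, [12], solved this problem for the space of polynomials of bounded degree. Bøgvad and Källström, [2], carried the linear theory over to algebraic varieties, where the required bound comes from the Noetherian property. We know of no earlier structure theorem for non-regular spaces.

In this paper we treat every $r$-dimensional space of analytic functions, one order at a time. To the Wronskian matrix of order $n$ we attach a finite system of linear constant coefficient equations for a vector field on $\mathcal M$. The reduction of any operator of order $n$ satisfies this system. Our main result is the converse: every analytic solution is the reduction of a globally defined operator of order at most $n+r$, and of order at most $n$ if the solution is entire. An example shows that some increase of order is unavoidable. In one variable there is no increase, and we obtain a finite formula that extends the one in [15] to all spaces and all orders. Finally, we show that any homogeneous constant coefficient equation of order at least two occurs as such a constraint. Thus differential equations cannot be dispensed with in the general statement.

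The main result is a composite function theorem, of the kind initiated by Glaeser, [11]; see also Gabrielov, [7], and Bierstone and Milman, [1]. Those results are local, or assume a properness condition. Here the map is not proper, its image need not be closed, and the operator must be analytic on the whole jet space. We borrow the Rees algebra of a module, cf. [5], its integral closure and the idea of testing along arcs, cf. [8], and the use of exponential solutions of constant coefficient systems, cf. [4, 17].

Section 2 fixes the setting, and Section 3 derives the determining equations. Section 4 contains the main lemmas and describes the annihilating operators. The structure theorems are proved in Section 5. Section 6 shows which determining equations can occur, and Section 7 describes the dynamics on a non-regular space.

## 2. Function Spaces and Reductions.

Let $X\subset\mathbb R^m$ be open and connected, and let $\mathcal M\subset C^\omega(X)$ have basis $f_1,\dots,f_r$. We write its general element as $c=\sum c_if_i$, with value $c(x)$. Derivatives in $x$ are denoted $\partial_I$. The derivative of a map on $\mathcal M$ in the direction $v\in\mathcal M$ is denoted $D_v$.

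As in [15], a *differential operator of order* $\le n$ is a real analytic function $Q(x,\mathbf u)$ on the whole jet space $J^n=X\times\mathbb R^q$, where $\mathbf u=(u_I)_{\#I\le n}$. The *Wronskian map* $W_n(x)\colon\mathcal M\to\mathbb R^q$ sends $c$ to $(\partial_Ic(x))_{\#I\le n}$.

**Definition 2.1.** Let $\mathcal Q^n$ be the space of operators of order $\le n$ that map $\mathcal M$ into itself, and $\mathcal N^n$ the subspace of *annihilators*, which map it to zero. The *reduction* of $Q\in\mathcal Q^n$ is the map $H\colon\mathcal M\to\mathcal M$ given by
$$Q(x,W_n(x)c)=H(c)(x).\tag{2.1}$$

The map $H$ is analytic, because evaluation at $r$ suitable points gives linear coordinates on $\mathcal M$. On $\mathcal M$, the equation $u_t=Q[u]$ becomes $\dot c=H(c)$. To describe the operators preserving $\mathcal M$, we must find the annihilators and decide which maps are reductions.

Let $\operatorname{ord}_xv$ be the vanishing order of $v$ at $x$, and let $\mathcal M^j(x)=\{v\in\mathcal M:\operatorname{ord}_xv\ge j\}$. The *Wronskian order* $\omega(x)$ is the largest order at $x$ of a nonzero element of $\mathcal M$. The space is *regular* if $\omega$ is bounded. In that case, by [15], there are linear operators $L_i$ with $L_i[c]=c_i$, and the operators preserving $\mathcal M$ are
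$$Q[u]=\sum_{i=1}^r H_i(L_1[u],\dots,L_r[u])\,f_i+\sum_I G_I[u]\,K_I[u].\tag{2.2}$$
Here the $H_i$ and $G_I$ are arbitrary, and the $K_I$ are linear annihilators.

We shall use the following standard facts.

**(F1)** If $E'\subset E$ are finite modules over a Noetherian local ring, then $\bigcap_j(E'+\mathfrak m^jE)=E'$. This is Krull's theorem.

**(F2)** An open subset of $\mathbb R^N$ has a basis of Stein neighborhoods in $\mathbb C^N$, [3, 13]. By Cartan's Theorem B, a holomorphic function on a closed analytic subset of a Stein open set extends to that open set. Moreover, if an analytic vector-valued function on an open subset of $\mathbb R^N$ is locally an analytic combination of finitely many given ones, then it is globally such a combination.

**(F3)** The closure of a difference of two complex analytic sets is analytic, and each of its points is the limit of a holomorphic arc in the difference. If $\pi\colon\widetilde V\to V$ is *finite*, that is, holomorphic and proper with finite fibers, then $\bigoplus_{\pi(b)=a}\mathcal O_{\widetilde V,b}$ is a finite $\mathcal O_{V,a}$-module, cf. [14].

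**(F4)** The ring of germs of analytic functions along a compact semianalytic set is Noetherian, [6].

## 3. Wronskian Algebras.

Let $\mathcal O_x$ be the ring of real analytic germs at $x\in X$. We regard each $\partial_Ic=\sum c_i\,\partial_If_i$ as a linear form in the polynomial ring $\mathcal O_x[c]=\mathcal O_x[c_1,\dots,c_r]$. A polynomial map $P\colon\mathcal M\to\mathcal M$ likewise defines an element $P(c)(\cdot)$ of this ring.

**Definition 3.1.** The *Wronskian algebra* $\mathcal R^n_x\subset\mathcal O_x[c]$ is the graded $\mathcal O_x$-algebra generated by the forms $\partial_Ic$ with $\#I\le n$. An analytic map $H\colon\mathcal M\to\mathcal M$ is *$n$-admissible* if each homogeneous component $H_d$ of its Taylor series at $0$ lies in $\mathcal R^n_x$, for every $x\in X$.

This is a local, linear condition. It is empty at points where $W_n(x)$ has rank $r$.

**Proposition 3.2.** *The reduction of an operator in $\mathcal Q^n$ is $n$-admissible.*

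*Proof:* Replace $c$ by $tc$ in (2.1) and compare powers of $t$. This gives $H_d(c)(x)=Q_d(x,W_n(x)c)$, where $Q_d$ is the Taylor component of $Q$ of degree $d$ in $\mathbf u$. *Q.E.D.*

**Proposition 3.3.** *The $n$-admissible maps are the analytic solutions of a finite system of homogeneous linear partial differential equations with constant coefficients. In particular, their translates $H(c^0+\cdot\,)$ are $n$-admissible.*

*Proof:* Let $S=\operatorname{Sym}\mathcal M$ be the polynomial ring generated by the $D_v$. An element $a\in S\otimes\mathcal M^*$ sends $H$ to a scalar function $a[H]$. In each degree, $a[P](0)$ is a perfect pairing with the homogeneous polynomial maps $P$. Let $\mathcal S^n$ be the graded orthogonal complement of the admissible polynomial maps.

Since $D_v(\partial_Ic)=\partial_Iv\in\mathcal O_x$, the admissible polynomial maps are stable under every $D_v$. Hence $\mathcal S^n$ is an $S$-submodule, and has finitely many homogeneous generators $a_\nu$. A map $H$ is admissible exactly when $a[H](0)=0$ for all $a\in\mathcal S^n$. This says that all derivatives of each $a_\nu[H]$ vanish at $0$, and so is equivalent to $a_\nu[H]\equiv0$. *Q.E.D.*

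We call $a_\nu[H]=0$ the *determining equations* of order $n$. Write $j_+=\max(j,0)$.

**Lemma 3.4.** *If $H$ is $n$-admissible, then for all $x\in X$ and $c,v_1,\dots,v_d\in\mathcal M$,*
$$\operatorname{ord}_x\big(D_{v_1}\cdots D_{v_d}H(c)\big)\ \ge\ \sum_{i=1}^d(\operatorname{ord}_xv_i-n)_+.\tag{3.1}$$

*Proof:* By translation we may take $c=0$. The function on the left is then an $\mathcal O_x$-linear combination of products $\partial_{I_1}v_1\cdots\partial_{I_d}v_d$ with $\#I_i\le n$. *Q.E.D.*

It follows that the hypothesis of [15] cannot simply be deleted from (2.2).

**Corollary 3.5.** *The following are equivalent: $\mathcal M$ is regular; every analytic map is a reduction; every homogeneous quadratic map is a reduction.*

*Proof:* The first statement implies the second by (2.2), and the second implies the third. Assume the third. The quadratic maps form a finite-dimensional space, so they are all $n$-admissible for a single $n$. Given $x$, choose $v$ of order $\omega(x)$ and a quadratic map with $D_v^2H=v$. Then (3.1) gives $\omega(x)\ge2(\omega(x)-n)$, so $\omega(x)\le2n$. *Q.E.D.*

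## 4. Integral Functionals and Annihilators.

A linear operator that sends every element of $\mathcal M$ to a constant is called an *affine annihilator* in [15]. It represents a linear functional on $\mathcal M$. For general spaces we need a weaker notion.

**Definition 4.1.** A functional $\lambda\in\mathcal M^*$ is *$n$-integral* if it is integral over $\mathcal R^n_x$ for every $x\in X$. These functionals form a vector space $\Lambda^n$. Let $\Lambda^{n\perp}\subset\mathcal M$ be their common kernel.

An equation of integral dependence for $\lambda$ can be taken homogeneous in $c$. The usual bound for the roots of a monic polynomial then shows that each point of $X$ has a complex neighborhood on which
$$|\lambda(c)|\le C\,\|W_n(x)c\|\qquad\text{for all } c\in\mathcal M_{\mathbb C}.\tag{4.1}$$

**Lemma 4.2.** *There is an integer $\delta$ such that every $n$-admissible map is a polynomial of degree $\le\delta$ along $\Lambda^{n\perp}$.*

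*Proof:* View $S$ as the ring of polynomial functions on $\mathcal M^*$, and put $\mathcal B=(S\otimes\mathcal M^*)/\mathcal S^n$. Let $\mu\in\mathcal M^*_{\mathbb C}$ be in the support of $\mathcal B\otimes\mathbb C$. By Nakayama's lemma the fiber at $\mu$ is nonzero. This means that $e^{\mu(c)}g$ solves the determining equations for some nonzero $g\in\mathcal M_{\mathbb C}$.

Fix $x$, and put $\mathcal R=\mathcal R^n_x\otimes\mathbb C$. Then $g\mu^d\in\mathcal R$ for all $d$, and the germ of $g$ is nonzero. So $\mathcal R[\mu]$ is isomorphic to the ideal $g\mathcal R[\mu]$ of the Noetherian ring $\mathcal R$, and $\mu$ is integral over $\mathcal R$. The same holds for $\bar\mu$. Thus $\operatorname{Re}\mu$ and $\operatorname{Im}\mu$ lie in $\Lambda^n$.

Every $v\in\Lambda^{n\perp}$ therefore vanishes on the support. By the Nullstellensatz, some power $\delta+1$ of the ideal generated by $\Lambda^{n\perp}$ annihilates $\mathcal B$. Hence all derivatives of order $\delta+1$ along $\Lambda^{n\perp}$ vanish on admissible maps. *Q.E.D.*

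The next lemma controls the limits of jets at points where the Wronskian drops rank.

**Lemma 4.3.** *Let $x(t)$ be a holomorphic arc in $\mathbb C^m$ with $x(0)=x_0\in X$. Let $c(t)$ be a meromorphic germ with values in $\mathcal M_{\mathbb C}$, and let $c^0$ be the constant term of its Laurent series. Suppose that $W_{n+r}(x(t))\,c(t)$ is holomorphic at $t=0$. Then, as $t\to0$,*
$$W_n(x(t))\,c(t)\to W_n(x_0)\,c^0,\qquad \lambda(c(t))\to\lambda(c^0)\quad\text{for }\lambda\in\Lambda^n.$$

*Proof:* After subtracting the holomorphic part, we may assume that $c(t)$ is a nonzero polynomial in $1/t$ without constant term. We must show that both limits are zero.

Choose a basis $\beta_1,\dots,\beta_l$, with $l\le r$, of the span of the components of $c(t)$, with distinct pole orders $n_i>0$. Put $\theta=t\,d/dt$. Then $\theta^j\beta_i=((-n_i)^j+O(t))\beta_i$, and the matrix $((-n_i)^j)_{1\le i,j\le l}$ is invertible. Hence there are holomorphic germs $a_j(t)$ with
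$$c=\sum_{j=1}^l a_j(t)\,\theta^jc.\tag{4.2}$$

Let $w_{I,j}(t)$ be the value at $x(t)$ of $\partial_I$ applied to the element $\theta^jc(t)\in\mathcal M_{\mathbb C}$. By the chain rule,
$$w_{I,j+1}=\theta w_{I,j}-\sum_{i=1}^m(\theta x^i)\,w_{Ii,j}.$$
By induction on $j$, the function $w_{I,j}$ is holomorphic when $\#I\le n+r-j$, and vanishes at $t=0$ if also $j\ge1$. Now (4.2) gives $w_{I,0}\to0$ for $\#I\le n$. The second limit follows from (4.1). *Q.E.D.*

We shall pass from Taylor series to distant points of the jet space by scaling.

**Lemma 4.4.** *Let $\pi\colon\widetilde V\to V$ be a finite map, with $\widetilde V$ analytic in an open subset of $\mathbb C^N$. Let $a\in V$, and let $E'$ be an $\mathcal O_{V,a}$-submodule of $E=\bigoplus_{\pi(b)=a}\mathcal O_{\widetilde V,b}$. Let $\Phi$ be holomorphic near $\mathbb R\times\pi^{-1}(a)$ in $\mathbb C\times\mathbb C^N$, and write $\Phi_t\in E$ for its restriction at a given $t$. If all $t$-derivatives of $\Phi_t$ at $t=0$ lie in $E'$, then $\Phi_1\in E'$.*

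*Proof:* The algebra $E/\mathfrak m_a^jE$ is finite-dimensional. Thus the class of $\Phi_t$ modulo $E'+\mathfrak m_a^jE$ is a linear function of finitely many Taylor coefficients of $\Phi(t,\cdot)$ at the points $b$. This class is analytic in $t\in\mathbb R$ and has zero Taylor series at $t=0$, so it vanishes at $t=1$. Apply (F1). *Q.E.D.*

We can now describe the annihilators of an arbitrary space.

**Proposition 4.5.** *An operator $F$ of order $\le n$ lies in $\mathcal N^n$ if and only if each of its homogeneous components $F_d$ is a relation among the forms $\partial_Ic$. For each open $Y\Subset X$, there are finitely many $K_\nu\in\mathcal N^n$, homogeneous polynomials in $\mathbf u$, such that every $F\in\mathcal N^n$ equals $\sum G_\nu K_\nu$ over $Y$, with $G_\nu$ analytic on $Y\times\mathbb R^q$.*

*Proof:* The first claim follows by expanding $F(x,tW_n(x)c)$ in $t$. For the second, cover $\overline Y$ by finitely many closed cubes in $X$, with union $C$. By (F4), the ring $\mathcal O(C)[\mathbf u]$ is Noetherian. So the ideal generated in it by all homogeneous polynomial annihilators is generated by finitely many of them, the $K_\nu$.

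Apply Lemma 4.4 to $\Phi_t=F(x,t\mathbf u)$, with $\pi$ the identity. It shows that $F$ lies in the ideal generated by the $F_d$ near each point of $Y\times\mathbb R^q$. Hence $F$ lies locally in the ideal generated by the $K_\nu$, and (F2) completes the proof. *Q.E.D.*

We say that $\mathcal M$ is *free in order $n$* if the degree one part $\mathcal W^n_x$ of $\mathcal R^n_x$ is a free $\mathcal O_x$-module for every $x$. This always holds when $m=1$, since $\mathcal O_x$ is then a principal ideal domain. It also holds when $W_n$ has constant rank, as it does for any translation invariant space.

**Proposition 4.6.** *Suppose $\mathcal M$ is free in order $n$. Then every $\lambda\in\Lambda^n$ is represented by an affine annihilator of order $\le n$. Moreover, there are finitely many linear $K_I\in\mathcal N^n$ such that $\mathcal N^n$ consists of the sums $\sum G_IK_I$, with $G_I$ arbitrary operators of order $\le n$.*

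*Proof:* A basis of $\mathcal W^n_x$ consists of algebraically independent linear forms. So $\mathcal R^n_x$ is a polynomial ring over $\mathcal O_x$, and is integrally closed. A linear form outside the span of this basis over the fraction field of $\mathcal O_x$ is transcendental over $\mathcal R^n_x$. Therefore $\lambda$ lies in the fraction field of $\mathcal R^n_x$, and hence in $\mathcal W^n_x$. By (F2), $\lambda(c)=\sum h_I(x)\,\partial_Ic$ with global coefficients $h_I$.

The kernel of $\mathcal O_x^q\to\mathcal W^n_x$ is a direct summand. Thus the local linear annihilators are the sections of an analytic subbundle, whose corank is the maximal rank of $W_n$. Let $\Pi(x)$ be the orthogonal projection of $\mathbb R^q$ onto their common null space. Its image contains that of $W_n(x)$, with equality on a dense set. Hence the components $K_I$ of $\mathbf u-\Pi\mathbf u$ are annihilators, and $F(x,\Pi\mathbf u)\equiv0$ for $F\in\mathcal N^n$. It follows that
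$$F=\sum_IK_I\int_0^1\frac{\partial F}{\partial u_I}\big(x,\Pi\mathbf u+t(\mathbf u-\Pi\mathbf u)\big)\,dt.$$
*Q.E.D.*

## 5. Nonlinear Operators and Invariant Subspaces.

We come to the main result.

**Theorem 5.1.** *Let $\mathcal M$ be any $r$-dimensional space of real analytic functions on $X$, and let $H\colon\mathcal M\to\mathcal M$ be analytic.*

*(a) If $H$ is the reduction of an operator of order $\le n$, then it satisfies the determining equations of order $n$.*

*(b) If $H$ satisfies these equations, then it is the reduction of an operator $Q_H$ of order $\le n+r$.*

*(c) If, in addition, $H$ extends to an entire map of $\mathcal M_{\mathbb C}$, then $Q_H$ can be chosen of order $\le n$.*

*Consequently, the operators preserving $\mathcal M$ are exactly the sums $Q_H+F$, where $H$ solves the determining equations of some order and $F$ is an annihilator, as described in Proposition 4.5.*

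*Proof:* Part (a) follows from Propositions 3.2 and 3.3. To prove the other parts, put $k=n+r$ in case (b) and $k=n$ in case (c), and write $W=W_k$.

Choose linear coordinates $(y,z)$ on $\mathcal M$, where $y=\lambda(c)=(\lambda_1(c),\dots,\lambda_p(c))$ is a basis of $\Lambda^n$. By Lemma 4.2,
$$H(c)=\sum_{|\beta|\le\delta}z^\beta H^\beta(y).$$
The maps $H^\beta$ extend holomorphically to a neighborhood $\Omega$ of $\mathbb R^p$ in $\mathbb C^p$. In case (c) we take $\Omega=\mathbb C^p$. Let $\widetilde X$ be a connected complex neighborhood of $X$ to which the $f_i$ extend, and on which (4.1) holds locally for each $\lambda_i$.

*Step 1: A finite map.* Let $\Delta(x)$ be a minor of $W$ that is not identically zero, of the largest possible size. By Cramer's rule there is a holomorphic matrix $A(x)\colon\mathbb C^q\to\mathcal M_{\mathbb C}$, real on $X$, with $WAW=\Delta W$. Where $\Delta\ne0$, put
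$$\hat c(x,\mathbf u)=A(x)\mathbf u/\Delta(x).$$
There, $\mathbf u$ lies in the image of $W(x)$ exactly when $W\hat c=\mathbf u$. Define
$$V'=\{(x,\mathbf u):\Delta\ne0,\ W\hat c=\mathbf u\},\qquad \widetilde V'=\{(x,\mathbf u,y):(x,\mathbf u)\in V',\ y=\lambda(\hat c)\}.$$
Let $V$ and $\widetilde V$ be their closures in $\widetilde X\times\mathbb C^q$ and $\widetilde X\times\mathbb C^q\times\mathbb C^p$. By (F3) these are analytic sets, and we give them the reduced structure.

By (4.1), we have $\|y\|\le C\|\mathbf u\|$ on $\widetilde V$, locally over $\widetilde X$. So the projection $\pi\colon\widetilde V\to V$ is proper and surjective. Its fibers are compact analytic subsets of $\mathbb C^p$, and are therefore finite.

*Step 2: The fibers over real points.* Let $a=(x_0,\mathbf u_0)$ be a real point of $V$, and let $(a,y_0)\in\widetilde V$. We claim that $ty_0\in\Omega$ for all real $t$. In case (c) there is nothing to prove.

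In case (b), choose an arc $(x(t),\mathbf u(t),y(t))$ in $\widetilde V'$ tending to $(a,y_0)$. Lemma 4.3 applies to $c(t)=\hat c(x(t),\mathbf u(t))$. It shows that $y_0=\lambda(c^0)$, and that $W_n(x_0)c^0$ is a truncation of $\mathbf u_0$, hence real. So $W_n(x_0)\operatorname{Im}c^0=0$, and (4.1) gives $\lambda(\operatorname{Im}c^0)=0$. Thus $y_0$ is real, which proves the claim.

*Step 3: Local solutions.* Define
$$\Phi_t(x,\mathbf u,y)=\sum_{|\beta|\le\delta}t^{|\beta|}\,\Delta(x)^{\delta-|\beta|}\,z(A(x)\mathbf u)^\beta\,H^\beta(ty)(x).$$
By Step 2, this is holomorphic near $\mathbb R\times\pi^{-1}(a)$. On $\widetilde V'$ it equals $\Delta^\delta H(t\hat c)(x)$.

By admissibility, $H_d(c)(x)=Q_d(x,W(x)c)$, where $Q_d$ is a polynomial in $\mathbf u$ with coefficients holomorphic near $x_0$. The $d$th Taylor coefficient of $\Phi_t$ at $t=0$ is therefore $\Delta^\delta Q_d(x,\mathbf u)$ near $\pi^{-1}(a)$, first on $\widetilde V'$ and then, by continuity, on $\widetilde V$.

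Lemma 4.4, with $E'=\Delta^\delta\,\pi^*\mathcal O_{V,a}$, gives a germ $Q_a\in\mathcal O_{V,a}$ such that $\Phi_1=\Delta^\delta\,Q_a\circ\pi$ near $\pi^{-1}(a)$. Since $\pi$ is proper, this identity holds over a neighborhood $U_a$ of $a$ in $V$. In particular,
$$Q_a(x,\mathbf u)=H(\hat c(x,\mathbf u))(x)\qquad\text{on }U_a\cap V'.\tag{5.1}$$

*Step 4: The global operator.* Since $V'$ is dense in $V$, equation (5.1) shows that the $Q_a$ agree on overlaps. They define a holomorphic function on a neighborhood $U$ of $V\cap J^k$ in $V$. By (F2), there is a Stein neighborhood of $J^k$ in $\widetilde X\times\mathbb C^q$ that misses the closed set $V\setminus U$, and our function extends to it. Let $Q_H$ be the real part of the extension, restricted to $J^k$.

Take $x\in X$ with $\Delta(x)\neq0$ and $c\in\mathcal M$, and put $\hat c=\hat c(x,W(x)c)$. Then $W(x)\hat c=W(x)c$, so admissibility gives $H_d(\hat c)(x)=H_d(c)(x)$ for all $d$. By analyticity in $t$, we have $H(t\hat c)(x)=H(tc)(x)$ for all real $t$. With (5.1), this yields $Q_H(x,W(x)c)=H(c)(x)$. By continuity, the equation holds for every $x\in X$. *Q.E.D.*

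*Remark:* By (F1), the proof of Proposition 3.2 also applies to an operator that is only $C^\infty$ but has an analytic reduction. Thus smooth operators produce no new analytic dynamical systems.

The increase of order in part (b) cannot be eliminated, even for a space of polynomials.

**Example 5.2.** On $\mathbb R^5$, let $\mathcal M$ be spanned by
$$f_1=\eta_0,\qquad f_2=\eta_0\xi_1\xi_2+\eta_1\xi_1^2+\eta_2\xi_2^2,\qquad f_3=\xi_1.$$
Put $\tau=c_2\xi_1\xi_2$. The derivatives $U_i=\partial c/\partial\eta_i$ are $U_0=c_1+\tau$, $U_1=c_2\xi_1^2$ and $U_2=c_2\xi_2^2$. Since $\tau^2=U_1U_2$ and $\xi_1\tau=\xi_2U_1$, every $\xi_1c_1^d=\xi_1(U_0-\tau)^d$ lies in $\mathcal R^1_x$. Hence $H=f_3/(1+c_1^2)$ is $1$-admissible.

Suppose $H$ were the reduction of a first order operator. Set $\eta=0$, $c_3=0$ and $c_1=-\tau$ in (2.1). All jet coordinates other than $U_1,U_2$ then vanish. We obtain an analytic function $R(\xi_1,\xi_2,U_1,U_2)$ on $\mathbb R^4$ with
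$$R(\xi_1,\pm\epsilon\xi_1,t,\epsilon^2t)=\xi_1/(1+\epsilon^2t^2).$$
Differentiate at $\xi_1=0$ and add the results for the two signs. This gives $(1+U_1U_2)\,R_{\xi_1}(0,0,U_1,U_2)=1$ on the positive quadrant, and hence on all of $\mathbb R^2$. That is impossible where $U_1U_2=-1$.

In the free case there is no increase of order, and the solution can be written in closed form.

**Theorem 5.3.** *Suppose $\mathcal M$ is free in order $n$; for instance, suppose $m=1$, or that $W_n$ has constant rank. Then every $n$-admissible map is the reduction of an operator of order $\le n$. There are affine annihilators $L_1,\dots,L_p$ of order $\le n$, and finitely many $P_1,\dots,P_l\in\mathcal Q^n$, polynomial in $\mathbf u$, such that $\mathcal Q^n$ consists exactly of the operators*
$$Q[u]=\sum_{\alpha=1}^l h_\alpha(L_1[u],\dots,L_p[u])\,P_\alpha[u]+\sum_IG_I[u]\,K_I[u].\tag{5.2}$$
*The functions $h_\alpha\in C^\omega(\mathbb R^p)$ are arbitrary, and are uniquely determined by $Q$. The $G_I$ and $K_I$ are as in Proposition 4.6.*

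*Proof:* Use the coordinates $(y,z)$ of the last proof. By Proposition 4.6, each $y_i$ is represented by an affine annihilator $L_i$ of order $\le n$. So the admissible polynomial maps are stable under multiplication by $y_i$, as well as under $\partial/\partial y_i$. If $P$ is one of them, then so is
$$P(0,z)=\sum_\gamma\frac{(-y)^\gamma}{\gamma!}\,\partial_y^\gamma P(y,z).$$
Apply this to the Taylor components of the translates of an admissible map $H$. It shows that, for each fixed $y^0$, the map $(y,z)\mapsto H(y^0,z)$ is admissible.

By Lemma 4.2, the admissible maps independent of $y$ form a finite-dimensional graded space of polynomials. Let $\bar P_1,\dots,\bar P_l$ be a homogeneous basis. Then $H=\sum h_\alpha(y)\bar P_\alpha(z)$ with unique analytic $h_\alpha$. By Theorem 5.1(c), each $\bar P_\alpha$ is the reduction of an operator of order $\le n$. Let $P_\alpha$ be the homogeneous component of that operator of the same degree as $\bar P_\alpha$. The first sum in (5.2) then has reduction $H$, and it preserves $\mathcal M$ for any choice of the $h_\alpha$. The remaining term is given by Proposition 4.6. *Q.E.D.*

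If $\mathcal M$ is regular and $n\ge\max\omega$, then $p=r$, we may take $P_\alpha=f_\alpha$, and (5.2) becomes (2.2).

In one variable, the reductions can be recognized from vanishing orders alone.

**Theorem 5.4.** *Let $m=1$. An analytic map $H$ is a reduction if and only if, for some $n$, the inequalities (3.1) hold at $c=0$ for all $x$, $d$ and $v_i$. It is then the reduction of an operator of order $\le n+r-1$.*

*Proof:* Necessity is Lemma 3.4. For sufficiency, fix a point, which we take to be $x=0$. Choose the basis $f_i$ to have distinct orders $n_i$ there. Then
$$(x\partial_x)^jc=\sum_i\big(n_i^{\,j}+O(x)\big)\,c_if_i,\qquad j=0,\dots,r-1.$$
Inverting the Vandermonde matrix gives $c_if_i\in\mathcal R_0^{r-1}$, and hence $c_ix^{n_i}\in\mathcal R^{r-1}_0$. Differentiating $\min(n_i,n)$ times in $x$, we find
$$c_i\,x^{(n_i-n)_+}\in\mathcal R_0^{n+r-1}.$$
By (3.1), the Taylor coefficient of $c^\alpha$ in $H$ vanishes to order at least $\sum\alpha_i(n_i-n)_+$. So $H$ is $(n+r-1)$-admissible, and Theorem 5.3 applies. *Q.E.D.*

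**Example 5.5.** Let
$$f(x)=\prod_{j\ge1}(1-2^{-j}x)^j,$$
and let $\mathcal M$ consist of the functions $c_0+c_1f+\dots+c_kf^k$ on $\mathbb R$. The logarithmic derivative $\phi=f'/f=\sum j/(x-2^j)$ satisfies $\phi'<0$ away from its poles. So the critical points with $f\neq0$ are nondegenerate, and $\omega(x)\le2k$ wherever $f(x)\ne0$. For $n\ge2k$, such points impose no condition.

At $x=2^j$, the function $f^i$ has order $ij$. Letting $j\to\infty$ in (3.1), we find that the reductions are exactly the systems
$$\dot c_i=\sum_{\alpha_1+2\alpha_2+\dots+k\alpha_k\le i}h_{i\alpha}(c_0)\,c_1^{\alpha_1}\cdots c_k^{\alpha_k},\qquad i=0,\dots,k,\tag{5.3}$$
with arbitrary analytic functions $h_{i\alpha}$.

## 6. Determining Equations in Several Variables.

We now show that the determining equations cannot in general be solved by a formula such as (5.2). A function need not belong to the ideal generated by its first derivatives, cf. [19]. We need a stronger form of this fact.

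**Lemma 6.1.** *There is a function $s\in C^\omega(\mathbb R^2)$ with the following property. For every $n\geq1$ there is a zero $b_n$ of $s$ at which its germ does not belong to the ideal generated by the $\partial_Is$, $1\le\#I\le n$.*

*Proof:* Let $\Gamma$ consist of the $2n+1$ exponents
$$\alpha(t)=(n+1)\big(t,\ t(4n+2-t)\big),\qquad t=2n+1,\dots,4n+1.$$
For distinct $\alpha,\beta\in\Gamma$, some entry of $\alpha$ exceeds the corresponding entry of $\beta$ by more than $n$. Let $s$ agree with $\sum_{\alpha\in\Gamma}\xi^\alpha$ at $\xi=0$ through order $n+\max_\Gamma|\alpha|$, and suppose that $s=\sum a_I\,\partial_Is$.

For $\beta\in\Gamma$, only the monomial $\xi^\beta$ of $s$ contributes to the coefficient of $\xi^\beta$ on the right. If $\bar a_I$ is the coefficient of $\xi^I$ in $a_I$, this contribution is
$$P(\beta)=\sum_{1\le\#I\le n}\bar a_I\,I!\binom\beta I.$$
Here $P$ is a polynomial of degree $\le n$, with $P(0)=0$ and $P=1$ on $\Gamma$. The polynomial $P(\alpha(t))-1$ has degree $\le2n$ and $2n+1$ roots, so it vanishes identically. Setting $t=0$ gives a contradiction.

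Only a finite jet of $s$ was used. By Theorem B, these jets can be prescribed simultaneously at the points $b_n=(n,0)$. *Q.E.D.*

**Theorem 6.2.** *Let $a_\nu(\partial)$ be finitely many homogeneous constant coefficient operators in $p$ variables, all of order $d\ge2$. Then, for some $m$, there is a space $\mathcal M\subset C^\omega(\mathbb R^m)$ with basis $f_1,\dots,f_p,f,g$ and the following property. For $h\in C^\omega(\mathbb R^p)$, the map $h(c_1,\dots,c_p)\,g$ is a reduction if and only if $a_\nu(\partial)h=0$ for all $\nu$.*

*Proof:* Take copies $s_1,s_2,\dots$ of the function $s$, in disjoint pairs of variables, and denote all these variables by $\xi$. Using no copy twice, let $\kappa_0$ be a sum of $d-1$ copies, and let each of $\sigma_1,\dots,\sigma_{2d+2},\epsilon_1,\dots,\epsilon_p$ be a sum of $d$ copies. Put
$$\tau=\sigma_1\cdots\sigma_{2d+2},\qquad e_i=\tau\epsilon_i,\qquad\gamma=\kappa_0^{d-1}.$$
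Let $T$ be the space of forms of degree $d$ in $p$ variables that are killed by all $a_\nu(\partial)$. Let $\kappa_0,\kappa_1,\dots$ list the function $\kappa_0$, the powers $\sigma_j^{d+1}$, and the functions $P(e)$ for $P$ in a basis of $T$. Write $\mathfrak k$ for the ideal they generate.

With new variables $\eta_0,\dots,\eta_p$ and $\zeta_j$, set
$$f_i=\eta_i,\qquad f=\sum_{i=1}^p\eta_ie_i+\sum_j\zeta_j\kappa_j,\qquad g=\eta_0\gamma.$$
The general element $\sum c_if_i+c'f+c''g$ has $\eta_i$-derivative $U_i=c_i+c'e_i$ for $1\le i\le p$, and $\zeta_j$-derivative $c'\kappa_j$.

*Sufficiency.* Let $P$ be a form of degree $i$, with $P\in T$ if $i=d$. We claim that $\gamma P(e)\in\mathfrak k^i$. For $i<d$ this holds because $\gamma\in\mathfrak k^{d-1}$. For $i=d$ we use in addition that $P(e)\in\mathfrak k$. For $i>d$ we have
$$\tau^i\in\mathfrak k^{(2d+2)\lfloor i/(d+1)\rfloor}\subset\mathfrak k^i.$$

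If $h$ solves the system, so does each of its Taylor components $h_j$. Taylor's formula gives
$$h_j(c_1,\dots,c_p)\,g=\eta_0\sum_i\frac{(-c')^i}{i!}\,\gamma\,\big[(e\cdot\partial)^ih_j\big](U).$$
For $i=d$, the coefficient of each monomial in $U$ within the bracket is $P(e)$ for some $P\in T$. Since $(c')^i\,\mathfrak k^i\subset\mathcal R^1_x$, the claim shows that $hg$ is $1$-admissible. By Theorem 5.1 it is a reduction.

*Necessity.* Suppose $hg$ is $n$-admissible, with $n\ge1$. We first build a linear map that treats the $s_i$ as constants.

At $b_n$, Nakayama's lemma and Lemma 6.1 show that $s$ is outside the ideal $\mathfrak i$ generated by $\mathfrak ms$ and the $\partial_Is$, $1\le\#I\le n$. By (F1), there is a functional $\mu$, depending on a finite jet, that kills $\mathfrak i$ and has $\mu(1)=0$ and $\mu(s)=1$. The map
$$F\longmapsto F(b_n)+\mu(F)\,\bar s\ \in\ \mathbb R[\bar s]/(\bar s^2)$$
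kills $\mathfrak i$ and carries multiplication by $s$ to multiplication by $\bar s$. Its tensor power is a linear map $\rho$ from germs at $b=(b_n,\dots,b_n)$ to
$$B=\mathbb R[\bar s_1,\bar s_2,\dots]/(\bar s_1^2,\bar s_2^2,\dots).$$
It satisfies $\rho(1)=1$ and $\rho(s_iF)=\bar s_i\rho(F)$. It also kills the ideal $\mathfrak a$ generated by the derivatives of the $s_i$ of orders $1,\dots,n$.

Let $P$ be the Taylor component of $h$ of degree $d$ at an arbitrary point. By Proposition 3.3, $P(c_1,\dots,c_p)\,g$ is a form of degree $d$ in the $\partial_Ic$, $\#I\le n$, with coefficients analytic near the point $\xi=b$, $\eta_0=1$, $\eta_1=\dots=\eta_p=0$, $\zeta=0$.

Restrict this identity to these values of $\eta$ and $\zeta$, and substitute $c''=0$, $c'=1$, $c_i=-e_i(\xi)$. Each $\partial_Ic$ becomes zero, or some $\kappa_j$, or a $\xi$-derivative of positive order of some $e_i$ or $\kappa_j$. These all lie in $\mathfrak a+\mathfrak k$. Hence $\gamma P(e)\in\mathfrak a+\mathfrak k^d$.

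Now apply $\rho$, and denote images in $B$ by bars. Since $\bar\kappa_0^{\,d}=\bar\sigma_j^{\,d+1}=0$, the element
$$\bar\kappa_0^{\,d-1}\,\bar\tau^d\,P(\bar\epsilon)$$
lies in the ideal generated by the $P'(\bar\epsilon)$, $P'\in T$. The factor $\bar\kappa_0^{\,d-1}\bar\tau^d$ is nonzero, and belongs to a tensor factor of $B$ not involving the $\bar\epsilon_i$. So $P(\bar\epsilon)$ itself lies in that ideal. Comparing degrees, $P(\bar\epsilon)=P'(\bar\epsilon)$ for some $P'\in T$.

The monomials of degree $d$ in the $\bar\epsilon_i$ are nonzero and have distinct multidegrees, so they are linearly independent. Therefore $P\in T$. This says that $a_\nu(\partial)h=0$ at the chosen point. *Q.E.D.*

**Example 6.3.** Take $p=2$ and the Laplacian. On the resulting four-dimensional space, $h(c_1,c_2)\,g$ is a reduction exactly when $h$ is harmonic. In particular, $e^{c_1}\cos c_2\;g$ is a reduction.

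Suppose it came from an operator of the form (5.2). It would then be polynomial along the common kernel of the $L_i$, so $c_1$ would vanish on that kernel. Then $c_1$ would be represented by an affine annihilator, and $c_1^2g$ would be a reduction. But $c_1^2$ is not harmonic. Thus the normal form (5.2) fails for general spaces.

## 7. Applications to Differential Equations.

Theorem 5.1 decides which dynamical systems arise from evolution equations by restriction to $\mathcal M$. We now describe their behavior in the directions responsible for the failure of regularity.

The spaces $\mathcal Z(j)=\sum_{x\in X}\mathcal M^j(x)$ decrease with $j$, and stabilize at a subspace $\mathcal Z$, the *irregular part* of $\mathcal M$. It is zero exactly when $\mathcal M$ is regular.

**Theorem 7.1.** *Let $Q\in\mathcal Q^n$ have reduction $H$. There is a chain $\mathcal Z=\mathcal Z_0\supset\mathcal Z_1\supset\dots\supset\mathcal Z_l=0$, depending only on $\mathcal M$ and $n$, such that*
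$$D_vH(c)\in\mathcal Z_i,\qquad D_vD_{v'}H(c)\in\mathcal Z_{i+1}\qquad\text{for all }v,v'\in\mathcal Z_i,\ c\in\mathcal M.\tag{7.1}$$
*Hence the system $\dot c=H(c)$ projects to $\mathcal M/\mathcal Z$. A solution of $u_t=Q[u]$ in $\mathcal M$ is recovered from its projection by solving linear systems in succession, and exists for as long as its projection does.*

*Proof:* We may assume $n\ge1$. Choose $j_0\ge(r+3)n$ with $\mathcal Z(j_0)=\mathcal Z$, and fix $x$. Call $j$ a *gap* if $\mathcal M^j(x)=\mathcal M^{j-n}(x)$. Since $\dim\mathcal M=r$, one of $j+n,j+2n,\dots,j+(r+1)n$ is always a gap. So there are gaps $j_1<j_2<\cdots$, all larger than $j_0$, with
$$j_{i+1}\le j_i+(r+1)n\le2j_i-2n\qquad\text{for }i\ge0.$$
By (3.1), the spaces $\mathcal M^{j_i}(x)$, $i\ge1$, form a chain in $\mathcal Z$ that satisfies (7.1) and ends at zero. Its first term contains $\mathcal M^{j_0+(r+1)n}(x)$. Hence the first terms of finitely many such chains span $\mathcal Z$.

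If $E$ is the first term of one chain, then $D_vD_{v'}H(c)\in E$ for $v\in E$ and every $v'\in\mathcal M$. So adding $E$ to each term of another chain preserves (7.1), and gives a chain ending at $E$. Joining the chains in this way produces the required one.

Finally, (7.1) says that $H$ descends to each $\mathcal M/\mathcal Z_{i+1}$, and is affine there along $\mathcal Z_i/\mathcal Z_{i+1}$. *Q.E.D.*

**Example 7.2.** In Example 5.5, the irregular part is spanned by $f,\dots,f^k$, and the triangular structure is visible in (5.3). Take $k=1$. The function $\phi'$ has no real zeros and has double poles at the points $2^j$. Therefore
$$L=1+\frac{\phi}{\phi'}\,\partial_x-\frac1{\phi'}\,\partial_x^2$$
has analytic coefficients on $\mathbb R$. Since $f''=(\phi'+\phi^2)f$, we have $L[c_0+c_1f]=c_0$. Up to annihilators, the evolution equations of all orders that preserve this space are therefore
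$$u_t=h_1(L[u])+h_2(L[u])\,f+h_3(L[u])\,u.$$
They reduce to
$$\dot c_0=h_1(c_0)+h_3(c_0)\,c_0,\qquad \dot c_1=h_2(c_0)+h_3(c_0)\,c_1.$$
The coefficient $c_1$ cannot be computed by any differential operator of finite order, and cannot blow up before $c_0$ does.

## 8. Conclusions.

We have characterized the differential operators that preserve an arbitrary finite-dimensional space of real analytic functions, together with the dynamical systems they induce. Regularity is exactly the condition under which these systems are unconstrained. Several questions remain open.

(1) Example 5.2 shows that the order can increase in Theorem 5.1(b). We do not know whether the bound $n+r$ is close to optimal.

(2) The number of variables in Theorem 6.2 grows with the given system. Which determining equations occur in two variables?

(3) Outside the free case, Proposition 4.5 gives finitely many generators for the annihilators only over relatively compact subsets. A criterion for global finite generation in each order would be useful.
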